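\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\msl}{\overline{\mathit{sl}}}

\title[The MFW deficit under cabling]{The deficit of the Morton--Franks--Williams inequality under cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamuro conjectured that the deficit of the Morton--Franks--Williams inequality on the $(p,q)$--cables of a knot has a limit as $p\to\infty$.

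We disprove this. The inequality fails to be sharp on five prime knots with at most ten crossings, and we show that every $p$--strand cable of each of them has deficit at least $p/2$. We also give prime knots for which the best bound obtainable from all cables together is about three quarters of the braid index.

For a closed positive braid we prove that the least deficit of a $p$--strand cable is a linear function of $p$ plus an eventually periodic one. The slopes that occur are exactly the non-negative rational numbers. The same results hold for the homological version of the inequality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{braid index} $b_K$ of an oriented link $K$ is the smallest $n$ for which $K$ is a closed $n$--braid. The standard lower bound for it is read off from the HOMFLYPT polynomial. When this bound falls short, the usual remedy, due to Morton and Short \cite{MS}, is to apply it to a cable of $K$. This leads to the following.

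\medskip
\noindent\textbf{Question.}
{\sl Does the bound become sharp, at least asymptotically, on cables with more and more strands?}
\medskip

A positive answer was conjectured by Kawamuro \cite{K1}, who showed that it would imply Jones' conjecture on the exponent sum of minimal braids. Ng \cite{Ng} raised the same possibility for the maximal self-linking number. Jones' conjecture has since been proved by Dynnikov and Prasolov \cite{DP} and by LaFountain and Menasco \cite{LM}, with methods that do not touch the Question.

Many links are known on which the bound is not sharp. They include closed positive braids \cite{MS,Na}, prime links on which the error is arbitrarily large \cite[Theorem 2.5]{K1}, and infinitely many knots carried by the Birman--Menasco diagram \cite[Theorem 2.8]{K1}. Stoimenow \cite{St} found a knot whose braid index is also missed by a $2$--cable. These results do not control the error on $p$--strand cables as $p$ grows. In this paper we do so, and the answer to the Question is no.

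We normalize the HOMFLYPT polynomial $P_K(v,z)$ by
\begin{equation}\label{skein}
v^{-1}P_{K_+}-vP_{K_-}=zP_{K_0},\qquad P_{\rm unknot}=1,
\end{equation}
and write $d_-$ and $d_+$ for its lowest and highest degrees in $v$.

\begin{theorem}[The Morton--Franks--Williams (MFW) inequality \cite{Mo,FW}]\label{MFW}
If $K$ is the closure of an $n$--braid with exponent sum $c$, then
\[
c-n+1\le d_-\le d_+\le c+n-1 .
\]
In particular $M(K):=\frac12(d_+-d_-)+1\le b_K$.
\end{theorem}

The difference $D_K:=b_K-M(K)$ is the \emph{deficit} of $K$. A \emph{generalized $p$--cable} of a knot $K$ is a link obtained by replacing $K$ with any closed $p$--braid in its tubular neighborhood. The $(p,q)$--cables $K_{p,q}$ are examples. Williams \cite{Wi} proved that every generalized $p$--cable $S$ of a non-trivial knot satisfies
\begin{equation}\label{williams}
b_S=p\,b_K .
\end{equation}

\begin{conjecture}[Kawamuro {\cite[Conjecture 3.8]{K1}}]\label{limit}
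For every knot $K$ and every $q$, the deficits $D_{K_{p,q}}$ converge as $p\to\infty$.
\end{conjecture}

For a non-trivial knot $K$ we define the \emph{deficit rate}
\[
\theta_K:=\inf\{\,D_S/p \mid p\ge1,\ S \text{ is a generalized $p$--cable of }K\,\}.
\]
By \eqref{williams}, $b_K-\theta_K$ is the supremum of all the lower bounds $M(S)/p$. If $\theta_K>0$, then $D_{K_{p,q}}\to\infty$ for every $q$. If $\theta_K\ge1$, then no cable determines $b_K$, even after rounding up.

In Section~\ref{sec2} we give two families of counterexamples. The first (Theorem~\ref{BM-thm}) contains the Birman--Menasco diagram. It includes $9_{42}$, $9_{49}$, $10_{132}$, $10_{150}$ and $10_{156}$, the only prime knots with at most ten crossings on which the MFW inequality is not sharp \cite{Jo}. For these five knots we obtain
\[
D_{K_{p,q}}\ge\lceil p/2\rceil\quad\text{for all }p,q,\qquad\text{and}\qquad\theta_K=\tfrac12 .
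\]
The second family (Theorem~\ref{growth}) consists of prime knots with
\[
b_K=nk,\qquad \min_q D_{K_{p,q}}=\Big\lceil\frac{p(k-1)}{n}\Big\rceil,\qquad \theta_K=\frac{k-1}{n}\qquad(n,k\ge2).
\]
For $n=2$ the rate is almost a quarter of the braid index. Since $\theta_K\le b_K$ always, this is the largest possible order of magnitude.

In Section~\ref{sec3} we prove a corrected form of Conjecture~\ref{limit} for all closed positive braids (Theorem~\ref{rational}): $\theta_K$ is rational, and $\min_qD_{K_{p,q}}-\theta_Kp$ is eventually periodic in $p$. We then show that Khovanov--Rozansky homology does not repair the failure (Theorem~\ref{KR}).

All of this rests on Theorem~\ref{thmA}, which bounds $M$ by the dimension of the fixed space of a linear map that closes up a sequence of flags. On a $p$--cable, lines become $p$--dimensional subspaces. An impossible configuration of points, lines and planes then turns into a rank inequality that is linear in $p$.

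The proof of Theorem~\ref{thmA} uses the resolution trees of Franks and Williams \cite{FW}, with which Gonz\'alez-Meneses and Manch\'on \cite{GM} characterized the positive $n$--braids having $M=n$. The link between sequences of flags and the HOMFLYPT polynomial is known from the point counts of Shende, Treumann and Zaslow \cite{STZ} and Trinh \cite{Tr}; we give a direct argument for what we need. Two obstructions from contact topology are close in spirit to our examples. Sivek \cite{Si} found a Legendrian representative of the mirror of $10_{132}$ with maximal Thurston--Bennequin number and trivial contact homology. Cornwell and Hemminger \cite{CH} showed that the knots of our second family have augmentation rank smaller than their bridge number.

\section{Non-sharpness of the MFW inequality on cables}\label{sec2}

\subsection{A sufficient condition for non-sharpness}

A \emph{flag} in $\C^n$ is a sequence $F_1\subset\dots\subset F_{n-1}$ of subspaces with $\dim F_j=j$. We put $F_0=0$ and $F_n=\C^n$.

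\begin{definition}
Write $F\xrightarrow{\s_i^{-1}}F'$ if $F_j=F'_j$ for all $j\ne i$. Write $F\xrightarrow{\s_i}F'$ if in addition $F_i\ne F'_i$. For a braid word $\beta$ on $n$ strands, define $F\xrightarrow{\beta}F'$ by composing these relations letter by letter. Call $g\in GL_n(\C)$ \emph{admissible} for $\beta$ if $F\xrightarrow{\beta}gF$ for some flag $F$, and put
\[
\kappa(\beta):=\max\{\dim\ker(g-1)\mid g\text{ is admissible for }\beta\}.
\]
\end{definition}

Conjugates and non-zero scalar multiples of admissible maps are admissible. We will often use that, for $N=\ker(g-1)$ and any subspace $Y$,
\begin{equation}\label{fix}
N\cap Y=N\cap gY .
\end{equation}
We also use the following form of the Bruhat decomposition. If $\beta$ is a positive word that is reduced as a word for a permutation $w$, then $F\xrightarrow{\beta}F'$ if and only if $F$ and $F'$ are in relative position $w$. This means that some basis adapted to $F$ becomes adapted to $F'$ when it is permuted by $w$. In particular, positive braid relations do not change the relation $\xrightarrow{\beta}$.

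\begin{theorem}\label{thmA}
Let $\beta$ be a braid word on $n$ strands with exponent sum $c$ and closure $K$.
\begin{enumerate}
\item We have $d_+\le c-n-1+2\kappa(\beta)$ and $M(K)\le\kappa(\beta)$.
\item If $\beta$ is positive, then $M(K)=\kappa(\beta)$. Moreover, let $s=n-\kappa(\beta)$. Then $\operatorname{diag}(\lambda_1,\dots,\lambda_s,1,\dots,1)$ is admissible for $\beta$ whenever $\lambda_1,\dots,\lambda_s$ are distinct and different from $0$ and $1$.
\end{enumerate}
\end{theorem}

We need two lemmas. Call positive words \emph{equivalent} if they are related by braid relations and cyclic permutations. Call a word $\s_{i_1}\cdots\s_{i_s}$ \emph{increasing} if $i_1<\dots<i_s$. The first lemma is standard; compare \cite{FW} and \cite[Chapter 3]{GP}.

\begin{lemma}\label{reduce}
Every positive word is equivalent to an increasing word or to a word containing some $\s_i^2$.
\end{lemma}

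\begin{proof}[Proof of Lemma~\ref{reduce}]
Suppose that no equivalent word contains a square. By Tits' solution of the word problem for $S_n$, all equivalent words are then reduced, and reduced words for the same permutation are related by braid relations.

We show by downward induction on $m$ that our word is equivalent to $u\gamma$, where $u$ is a word in $\s_1,\dots,\s_{m-1}$ and $\gamma$ is an increasing word in $\s_m,\dots,\s_{n-1}$. This is trivial for $m=n$. Every element of $S_m$ has a reduced word with at most one letter $\s_{m-1}$. So we may assume $u=u'\s_{m-1}^{\epsilon}u''$, where $\epsilon\in\{0,1\}$ and $u',u''$ are words in $\s_1,\dots,\s_{m-2}$. Since $u''$ commutes with $\gamma$, the word is equivalent to $(u''u')(\s_{m-1}^\epsilon\gamma)$. The case $m=1$ is the lemma.
\end{proof}

\begin{lemma}\label{increasing}
An increasing word $\gamma$ of length $s$ has $\kappa(\gamma)=n-s$, and the diagonal matrices in Theorem~\ref{thmA}(2) are admissible for it.
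\end{lemma}

\begin{proof}[Proof of Lemma~\ref{increasing}]
Let $F\xrightarrow{\gamma}F'=gF$ and $N=\ker(g-1)$. If $\s_j$ occurs in $\gamma$, then $F_j\cap F_j'=F'_{j-1}$. By \eqref{fix} we get $N\cap F'_j=N\cap F'_{j-1}$. This happens for $s$ values of $j$, so $\dim N\le n-s$.

The word $\gamma$ splits the strands into $n-s$ blocks, and on a block of size $k$ it is a shifted copy of $\s_1\cdots\s_{k-1}$. Let $h$ be one of the diagonal matrices. Give each block one eigenvalue $1$ and $k-1$ of the $\lambda_i$. On each block $h$ has distinct eigenvalues, hence a cyclic vector $y$. The flag $G_i=\lr{y,hy,\dots,h^{i-1}y}$ satisfies $hG_i\subset G_{i+1}$ and $hG_i\ne G_i$ for $1\le i<k$. Thus $G\xrightarrow{\s_1\cdots\s_{k-1}}hG$. Stacking these flags shows that $h$ is admissible for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $t=(1-v^2)/z$ and $R_\beta=v^{n-1-c}\,t\,P_K$. The highest $v$--degree of $R_\beta$ is $d_+-c+n+1$. By \eqref{skein},
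\begin{equation}\label{hecke}
R_{\alpha\s_i\alpha'}=R_{\alpha\s_i^{-1}\alpha'}+zR_{\alpha\alpha'},
\qquad
R_{\alpha\s_i^2\alpha'}=R_{\alpha\alpha'}+zR_{\alpha\s_i\alpha'} .
\end{equation}
An increasing word $\gamma$ of length $s$ closes to the unlink of $n-s$ components, so $R_\gamma=t^{n-s}$.

Let $\mathcal G(\beta)$ be the set of admissible maps. It is the same for equivalent words, because $F\xrightarrow{\alpha}F'\xrightarrow{\alpha'}gF$ implies $F'\xrightarrow{\alpha'}gF\xrightarrow{\alpha}gF'$. Since a projective line has more than two points, $F\xrightarrow{\s_i^2}F'$ holds exactly when $F_j=F'_j$ for all $j\neq i$. Therefore
\begin{equation}\label{union}
\mathcal G(\alpha\s_i^2\alpha')=\mathcal G(\alpha\s_i^{-1}\alpha')=\mathcal G(\alpha\alpha')\cup\mathcal G(\alpha\s_i\alpha').
\end{equation}

Suppose that $\beta$ is positive. By Lemma~\ref{reduce}, \eqref{hecke}, \eqref{union} and induction on the length, there are finitely many increasing words $\gamma_j$, of lengths $s_j$, and integers $a_j\ge0$ such that
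\[
R_\beta=\sum_jz^{a_j}t^{n-s_j},\qquad \mathcal G(\beta)=\bigcup_j\mathcal G(\gamma_j).
\]
By Lemma~\ref{increasing}, $\kappa(\beta)=\max_j(n-s_j)$, and the diagonal matrices are admissible. No cancellation occurs in the highest or the lowest $v$--degree of the sum. These degrees are therefore $2\kappa(\beta)$ and $0$. So $d_+=c-n-1+2\kappa(\beta)$ and $d_-=c-n+1$, which proves (2).

For a general word, remove the negative letters one at a time by \eqref{hecke} and \eqref{union}. This shows that $R_\beta$ has $v$--degree at most $2\kappa(\beta)$, which is the first claim of (1). The second follows from $d_-\ge c-n+1$.
\end{proof}

\subsection{Cabling and block flags}

Let $\beta$ be a word on $n$ strands, with exponent sum $c$, whose closure is a knot $K$. Divide $np$ strands into $n$ consecutive blocks of size $p$. Let $X_i$ be the positive permutation braid that exchanges the blocks $i$ and $i+1$. Let $\beta^{(p)}$ be obtained from $\beta$ by the substitution $\s_i\mapsto X_i$. The generalized $p$--cables of $K$ are the closures of the braids $\beta^{(p)}x$, where $x\in B_p$ acts on the first block. The cable $K_{p,q}$ corresponds to $x=(\s_1\cdots\s_{p-1})^{q-pc}$.

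A \emph{block flag} in $\C^{np}$ is a sequence $0=E_0\subset E_1\subset\dots\subset E_n=\C^{np}$ with $\dim E_j=jp$. A flag amounts to a block flag $E$ together with a flag in each quotient $\gr_jE=E_j/E_{j-1}$. Write
\[
E\pitchfork_iE'\quad\text{if}\quad E_j=E'_j\text{ for }j\ne i\quad\text{and}\quad E_i\cap E'_i=E_{i-1}.
\]
In this case the inclusions induce isomorphisms $\gr_iE\cong\gr_{i+1}E'$ and $\gr_{i+1}E\cong\gr_iE'$, and $\gr_jE=\gr_jE'$ for the other $j$. We call these maps the \emph{transport}.

\begin{lemma}\label{X}
Let $F,F'$ be flags with underlying block flags $E,E'$. Then $F\xrightarrow{X_i}F'$ if and only if $E\pitchfork_iE'$ and the transport carries the flags induced by $F$ to those induced by $F'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{X}]
The word $X_i$ is reduced for the exchange of two blocks. If an adapted basis of $F$ becomes one of $F'$ under this exchange, the stated conditions hold. Conversely, assume the conditions. Lift adapted bases of $\gr_iE$ and $\gr_iE'$ to $E_i$ and $E'_i$, and use them as the blocks $i$ and $i+1$ of a basis. Fill the other blocks with lifts of adapted bases of the other $\gr_jE$. This basis is adapted to $F$, and after the exchange it is adapted to $F'$.
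\end{proof}

\begin{definition}
Let $\beta=\s_{i_1}\cdots\s_{i_l}$ be positive. A \emph{$p$--chain} for $\beta$ consists of a map $g\in GL_{np}(\C)$ and block flags
\[
E^0\pitchfork_{i_1}E^1\pitchfork_{i_2}\dots\pitchfork_{i_l}E^l=gE^0 .
\]
Let $\kappa_p(\beta)$ be the maximum of $\dim\ker(g-1)$ over all $p$--chains.

Transport along the chain followed by $g^{-1}$ is an automorphism $T$ of $\bigoplus_j\gr_jE^0$. It permutes the $n$ summands cyclically, because $K$ is a knot. The restriction $\mu$ of $T^n$ to $E^0_1$ is the \emph{monodromy} of the chain.
\end{definition}

\begin{proposition}\label{cable}
Let $\beta$ be positive and let $x$ be a word on $p$ strands. A map $g$ is admissible for $\beta^{(p)}x$ if and only if it belongs to a $p$--chain for which $\mu^{-1}$ is admissible for $x$. Consequently $\kappa(\beta^{(p)}x)\le\kappa_p(\beta)$, and
\[
M(S)\le\kappa_p(\beta)
\]
for every generalized $p$--cable $S$ of $K$. Both are equalities for $S=K_{p,q}$ with $q\ge p(c+1)$.
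\end{proposition}

\begin{proof}[Proof of Proposition~\ref{cable}]
The letters of $x$ change only the flag in the first block. By Lemma~\ref{X}, a relation $F\xrightarrow{\beta^{(p)}x}gF$ therefore amounts to a $p$--chain and flags $G_j$ in $\gr_jE^0$ with the following properties. If $T$ sends the summand $j$ to the summand $j'\ne1$, then $TG_j=G_{j'}$. If $j'=1$, then $TG_j\xrightarrow{x}G_1$. The first conditions determine all $G_j$ from $G_1$. The last one then reads $\mu G_1\xrightarrow{x}G_1$, that is, $G_1\xrightarrow{x}\mu^{-1}G_1$. This proves the first claim, and the inequalities follow from Theorem~\ref{thmA}(1).

If $q\ge p(c+1)$, then $x=\Delta^2x'$, where $\Delta$ is the half twist and $x'$ is positive. Any two flags have a common opposite flag, so they are related by $\Delta^2$, and hence any two flags are related by $x$. Thus every map is admissible for $x$. Now apply Theorem~\ref{thmA}(2).
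\end{proof}

\subsection{The Birman--Menasco diagram}

For integers $a_1,\dots,a_5$ consider the $4$--braid
\[
\Gamma(a_1,\dots,a_5)=\s_1^{a_1}\s_3\cdot\s_2^{a_2}\cdot\s_1\s_3^{a_3}\cdot\s_2^{a_4}\cdot\s_1^{a_5}\s_3\cdot\s_2 .
\]

\begin{theorem}\label{BM-thm}
Let $K$ be a knot that is the closure of $\Gamma=\Gamma(a_1,\dots,a_5)$. Then every generalized $p$--cable $S$ of $K$ satisfies
\[
M(S)\le4p-\lceil p/2\rceil .
\]
In particular, if $b_K=4$, then $D_S\ge\lceil p/2\rceil$. If all $a_i\ge2$, then $b_K=4$, and equality holds for $S=K_{p,q}$ with $q$ large in terms of $p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{BM-thm}]
Let $g$ be admissible for $\Gamma^{(p)}x$. A power of $X_i$, of either sign, changes only the $i$th member of a block flag, and $x$ changes no member. Write block flags in $\C^{4p}$ as $(A,L,H)$. The six factors of $\Gamma$ give a sequence
\begin{multline*}
(A_0,L_0,H_0),\ (A_1,L_0,H_1),\ (A_1,L_1,H_1),\ (A_2,L_1,H_2),\\
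(A_2,L_2,H_2),\ (A_3,L_2,H_3),\ (A_3,L_3,H_3)=g(A_0,L_0,H_0).
\end{multline*}
By Lemma~\ref{X}, the four letters of $\Gamma$ without a variable exponent give
\begin{equation}\label{four}
H_0\cap H_1=L_0,\quad A_1\cap A_2=0,\quad H_2\cap H_3=L_2,\quad L_2\cap L_3=A_3 .
\end{equation}
Let $N=\ker(g-1)$ have codimension $r$. By \eqref{fix}, $N\cap L_0=N\cap L_3$ and $N\cap H_0=N\cap H_3$.

Let $y\in N\cap A_1$. Then $y\in L_0$, so $y\in L_3\subset H_3$. Also $y\in L_1\subset H_2$. Hence $y\in H_2\cap H_3=L_2$, and $y\in L_2\cap L_3=A_3$.

Let $y\in N\cap A_2$. Then $y\in L_2\subset H_3$, so $y\in H_0$. Also $y\in L_1\subset H_1$. Hence $y\in H_0\cap H_1=L_0$, so $y\in L_3$, and again $y\in L_2\cap L_3=A_3$.

Thus $A_3$ contains $(N\cap A_1)\oplus(N\cap A_2)$. Comparing dimensions gives $p\ge2(p-r)$, so $r\ge\lceil p/2\rceil$. Theorem~\ref{thmA}(1) gives the bound on $M(S)$, and \eqref{williams} gives the bound on $D_S$.

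Now let all $a_i\ge2$. Any two $p$--dimensional subspaces of $\C^{2p}$ have a common complement. So every sequence as above that satisfies \eqref{four} can be completed to a $p$--chain. We give such sequences with $r=1$ for $p=1$ and $p=2$. For $p=1$, let $g$ exchange $e_2$ and $e_3$, and take
\begin{gather*}
A_0=A_1=A_3=\lr{e_1},\quad A_2=\lr{e_2},\quad L_0=L_1=L_2=\lr{e_1,e_2},\\
L_3=\lr{e_1,e_3},\quad H_0=H_3=\lr{e_1,e_2,e_3},\quad H_1=H_2=\lr{e_1,e_2,e_4}.
\end{gather*}
For $p=2$, let $g$ exchange $e_2$ and $e_6$ and fix $e_1,e_3,e_4+e_6,e_5,e_7,e_8$. Take
\begin{align*}
A_0=A_3&=\lr{e_1,e_3}, & L_0&=\lr{e_1,e_2,e_3,e_5}, & H_0&=L_0+\lr{e_4+e_6,e_7},\\
A_1&=\lr{e_1,e_2}, & L_1&=\lr{e_1,e_2,e_3,e_4}, & H_1&=L_0+\lr{e_4,e_8},\\
A_2&=\lr{e_3,e_4}, & L_2&=\lr{e_1,e_3,e_4,e_7}, & H_2&=L_2+\lr{e_2,e_8},\\
& & L_3&=\lr{e_1,e_3,e_5,e_6}, & H_3&=L_2+L_3 .
\end{align*}
Direct sums of these give $r=\lceil p/2\rceil$ for every $p$, and Proposition~\ref{cable} gives the equality. For $p=2$ it says $7=M(K_{2,q})\le2b_K$, so $b_K=4$.
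\end{proof}

\begin{corollary}\label{five}
Let $K$ be one of $9_{42}$, $9_{49}$, $10_{132}$, $10_{150}$, $10_{156}$. Then $D_{K_{p,q}}\ge\lceil p/2\rceil$ for all $p$ and $q$, and $\theta_K=1/2$. In particular Conjecture~\ref{limit} is false.
\end{corollary}

\begin{proof}
The Birman--Menasco diagram $BM_{x,y,z,w}$ is the closure of
\[
\s_1^x\s_2^y\s_3^{-1}\s_2^z\s_1^w\cdot\s_2\s_3\s_2^2\s_3
=\s_1^x\s_2^y\s_3^{-1}\s_2^z\s_1^w\cdot\s_3\s_2\s_3\s_2\s_3 ,
\]
see \cite{K2}. Move the last three letters to the front one at a time, using $\s_3\s_2^y\s_3^{-1}=\s_2^{-1}\s_3^y\s_2$ and then $\s_2\s_1^x\s_2^{-1}=\s_1^{-1}\s_2^x\s_1$. The result is $\Gamma(-1,x,y,z+1,w)$.

Up to mirror image, which does not affect deficits, the five knots are of this form \cite[Section 2.3]{K1}. They have braid index $4$, and each has a $2$--cable of deficit $1$ \cite[proof of Corollary 3.6]{K1}. Now apply Theorem~\ref{BM-thm}.
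\end{proof}

\subsection{Deficit growth}

We now make the rate large. For $n\ge2$ let $\tau=(\s_1\cdots\s_{n-1})^{n+1}$. Its closure is the torus knot $T(n,n+1)$, which has braid index $n$. For $k\ge2$ let $K(n,k)$ be the closure of the positive braid $\tau^{(k)}\s_1\cdots\s_{k-1}$. This is the $(k,\,k(n^2-1)+1)$--cable of $T(n,n+1)$, and so it is a prime knot.

\begin{theorem}\label{growth}
The knot $K=K(n,k)$ has braid index $nk$. Every generalized $p$--cable $S$ of $K$ satisfies
\[
D_S\ge\Big\lceil\frac{p(k-1)}{n}\Big\rceil,
\]
with equality for $S=K_{p,q}$ when $q$ is large in terms of $p$. Hence $\theta_K=(k-1)/n$.
\end{theorem}

The case $n=k=2$, $p=1$ is the example of Morton and Short \cite{MS}. The next knot $K(2,3)$ is the $(3,10)$--cable of the trefoil. It has braid index $6$, while all of its generalized $p$--cables have $M\le5p$. The theorem will follow from this lemma.

\begin{lemma}\label{torus}
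For every word $x$ on $m$ strands,
\[
\kappa(\tau^{(m)}x)\le nm-\Big\lceil\frac{m-\kappa(x)}{n}\Big\rceil,
\]
with equality if $x$ is positive.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{torus}]
Put $V=\C^{nm}$. We first describe the $m$--chains for $\tau$.

Block flags $E$ and $E'$ are joined by steps $\pitchfork_1,\dots,\pitchfork_{n-1}$ if and only if $E'_i\subset E_{i+1}$ and $E_i\cap E'_i=E'_{i-1}$ for $1\le i<n$. By induction on $i$, this is equivalent to $E_{i+1}=E_1\oplus E'_i$ for $1\le i<n$. Extend a chain periodically by $g$, and let $A_t$ be the first member of the block flag reached after $t$ factors $\s_1\cdots\s_{n-1}$. Then the $i$th member of that block flag is $A_t\oplus\dots\oplus A_{t+i-1}$. So a chain is the same as a map $g$ and subspaces $A_t$ of dimension $m$ with
\begin{equation}\label{At}
V=A_t\oplus\dots\oplus A_{t+n-1},\qquad A_{t+n+1}=gA_t\qquad(t\in\mathbb Z).
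\end{equation}
Transport through one factor is the identity on $A_{t+1},\dots,A_{t+n-1}$. On $A_t$ it is the projection $\phi_t\colon A_t\to A_{t+n}$ along $A_{t+1}\oplus\dots\oplus A_{t+n-1}$. Since $\phi_{t+n+1}=g\phi_tg^{-1}$, the monodromy is
\[
\mu=g^{-n}\phi_{n^2}\cdots\phi_{2n}\phi_n\phi_0=\psi_1\psi_2\cdots\psi_n\phi_0,
\qquad\text{where }\psi_j=g^{-1}\phi_j\colon A_j\to A_{j-1}.
\]

\smallskip
\noindent\textbf{The inequality.}
Let $g$ be admissible for $\tau^{(m)}x$, take a chain as in Proposition~\ref{cable}, and put $r=\rank(g-1)$. Each $a_0\in A_0$ extends uniquely to a relation $a_0+a_1+\dots+a_n=0$ with $a_i\in A_i$, and $\phi_0(a_0)=-a_n$. The $n$ conditions
\[
a_0+\dots+a_{j-1}\in\ker(g-1)\qquad(1\le j\le n)
\]
define a subspace of $A_0$ of codimension at most $nr$. On this subspace
\[
a_j+\dots+a_n+ga_0+\dots+ga_{j-1}=0 .
\]
This is a relation among $A_j,\dots,A_{j+n}$, so $\psi_j(a_j)=-a_{j-1}$. Hence $\mu(a_0)=(-1)^{n+1}a_0$. As $(-1)^{n+1}\mu^{-1}$ is admissible for $x$, we get $m-nr\le\kappa(x)$, as required.

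\smallskip
\noindent\textbf{The equality.}
Write $V=U^n$ with $U=\C^m$. Let $\iota_1,\dots,\iota_n\colon U\to V$ be the inclusions and put $\iota_0=\iota_{n+1}=0$. For $0\le j\le n$ let $A_j$ be the image of $\iota_{j+1}-\iota_j$, which we identify with $U$. Then
\[
A_0+\dots+A_{j-1}=\iota_1U+\dots+\iota_jU,\qquad A_j+\dots+A_n=\iota_jU+\dots+\iota_nU
\]
for $1\le j\le n$. So \eqref{At} holds as soon as the leading $j\times j$ block submatrices of $g$ are invertible for all $j$.

For such a $g$ and for $u\in U$, let $w=(w_1,\dots,w_{j-1},u,0,\dots,0)$ be the vector for which the first $j-1$ coordinates of $gw$ vanish. Denote the $j$th coordinate of $gw$ by $Q_ju$. Thus $Q_j$ is the $j$th pivot in block Gaussian elimination of $g$. We have
\begin{align*}
w&\equiv(\iota_j-\iota_{j-1})u &&\bmod\ A_0+\dots+A_{j-2},\\
gw&\equiv-(\iota_{j+1}-\iota_j)Q_ju &&\bmod\ A_{j+1}+\dots+A_n .
\end{align*}
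Therefore $\psi_j=-Q_j^{-1}$. Also $\phi_0=-1$, so $\mu^{-1}=(-1)^{n+1}Q_n\cdots Q_1$.

Let $x$ be positive, put $s=m-\kappa(x)$, and choose distinct numbers $\lambda_1,\dots,\lambda_s$ different from $0$ and $1$. Let $e_1,\dots,e_m$ be the basis of $U$. Divide $\{1,\dots,s\}$ into $\lceil s/n\rceil$ groups of size at most $n$. For a group $i_1,\dots,i_h$, let $g$ act on the span of $\iota_1e_{i_1},\dots,\iota_he_{i_h}$ by the identity plus the rank one matrix all of whose rows equal $(\varepsilon_1,\dots,\varepsilon_h)$. The leading minors of this block are $1+\varepsilon_1+\dots+\varepsilon_j$, and we choose the $\varepsilon$'s so that they equal $\lambda_{i_1}\cdots\lambda_{i_j}$. Let $g$ fix the remaining basis vectors. Then $\rank(g-1)\le\lceil s/n\rceil$ and
\[
Q_n\cdots Q_1=\operatorname{diag}(\lambda_1,\dots,\lambda_s,1,\dots,1).
\]
By Theorem~\ref{thmA}(2), $\mu^{-1}$ is admissible for $x$. By Proposition~\ref{cable}, $g$ is admissible for $\tau^{(m)}x$.
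\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
By \eqref{williams}, $b_K=nk$ and $b_S=nkp$. Put $\alpha=\s_1\cdots\s_{k-1}\in B_k$. Then $S$ is the closure of $\tau^{(kp)}\alpha^{(p)}x$ for some $x\in B_p$.

We claim that $\kappa_p(\alpha)=p$. In a $p$--chain for $\alpha$ we have $E_i\cap gE_i=gE_{i-1}$ for $1\le i<k$. By \eqref{fix}, $\ker(g-1)$ meets $gE_{k-1}$ trivially, so its dimension is at most $p$. A direct sum of $p$ copies of the example in Lemma~\ref{increasing} attains this value.

By Proposition~\ref{cable}, $\kappa(\alpha^{(p)}x)\le p$, with equality when $x$ is a large positive power of $\s_1\cdots\s_{p-1}$. Apply Lemma~\ref{torus} with $m=kp$ to the word $\alpha^{(p)}x$, and then apply Theorem~\ref{thmA}.
\end{proof}

\begin{remark}
Let $\msl$ denote the maximal self-linking number. By \cite{DP,LM}, a minimal braid with $b$ strands and exponent sum $c$ has $\msl=c-b$. Let $K$ be the mirror image of $K(n,k)$, and let $S$ be its $0$--framed $p$--parallel. Then $\msl(S)=p\,\msl(K)$ by \eqref{williams}. By Theorem~\ref{thmA}(1) and the proof above, the HOMFLYPT upper bound $d_-(S)-1$ for $\msl(S)$ is too large by at least $2p(k-1)/n$. So the procedure suggested in \cite{Ng} does not compute $\msl$ in general.
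\end{remark}

\section{The limit of the deficits}\label{sec3}

\subsection{Positive braids and the conjecture}

For closed positive braids the following statement replaces Conjecture~\ref{limit}. The positive braid need not have the minimal number of strands.

\begin{theorem}\label{rational}
Let $K$ be a non-trivial knot that is the closure of a positive braid. Then $\theta_K$ is rational, and the least deficit of a generalized $p$--cable of $K$ is
\[
\min_qD_{K_{p,q}}=\theta_K\,p+\epsilon(p),
\]
where $\epsilon(p)\ge0$ is eventually periodic and vanishes on all multiples of some integer $p_0$. Every non-negative rational number is the rate of such a knot.
\end{theorem}

Thus either the MFW inequality is sharp on some cable of $K$, or the deficits of all cables grow linearly. The proof shows that $b_K-\theta_K$ is the value of a linear program that can be written down from the braid word.

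To a pair of block flags $E,E'$ we attach the numbers $r_{jk}=\dim(E_j\cap E'_k)$, for $0\le j,k\le n$. Two flags have a common adapted basis up to order, so
\begin{equation}\label{array}
\begin{gathered}
r_{0k}=r_{j0}=0,\qquad r_{jn}=jp,\qquad r_{nk}=kp,\\
r_{jk}-r_{j-1,k}-r_{j,k-1}+r_{j-1,k-1}\ge0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{LP}
Let the pair $(E,E')$ have the array $r$.
\begin{enumerate}
\item An integer array $r'$ is the array of $(E,E'')$ for some $E''$ with $E'\pitchfork_iE''$ if and only if $r'$ satisfies \eqref{array} and, for all $j$,
\begin{equation}\label{step}
r'_{jk}=r_{jk}\quad(k\ne i),\qquad r_{ji}+r'_{ji}\le r_{j,i-1}+r_{j,i+1}.
\end{equation}
\item The maximum of $\dim\ker(g-1)$ over all $g$ with $gE=E'$ is
\[
\sum_{j=1}^n\big(r_{jj}-\max(r_{j-1,j},\,r_{j,j-1})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LP}]
(1) Put $W=E'_{i+1}/E'_{i-1}$ and $Y=E'_i/E'_{i-1}$. Let $W_j$ be the image of $E_j\cap E'_{i+1}$ in $W$. Then
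\[
\dim W_j=r_{j,i+1}-r_{j,i-1},\qquad\dim(Y\cap W_j)=r_{ji}-r_{j,i-1}.
\]
We are asking for a complement $Y'$ of $Y$ with $\dim(Y'\cap W_j)=y_j:=r'_{ji}-r_{j,i-1}$ for all $j$. The inequality in \eqref{step} says that $\dim(Y\cap W_j)+y_j\le\dim W_j$, which is clearly necessary.

Conversely, assume \eqref{array} and \eqref{step}. Then $0\le y_j-y_{j-1}\le\dim W_j/W_{j-1}$ and $y_n=p$. So the $p$--dimensional subspaces with $\dim(Y'\cap W_j)=y_j$ for all $j$ form a non-empty set $\Omega$. Its closure is the Schubert variety $\dim(Y'\cap W_j)\ge y_j$. Choose a basis of $W$ adapted to both $Y$ and the $W_j$. The basis vectors outside $Y$ span a complement of $Y$, which lies in this Schubert variety by \eqref{step}. Complements of $Y$ form an open set, so $\Omega$ contains one.

(2) Let $N=\ker(g-1)$. By \eqref{fix}, the space $(N\cap E_j)/(N\cap E_{j-1})$ embeds in the quotient of $E_j\cap E'_j$ by $E_{j-1}\cap E'_j$, and also in its quotient by $E_j\cap E'_{j-1}$. This gives the upper bound.

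Conversely, choose a generic subspace $N_j\subset E_j\cap E'_j$ whose dimension is the $j$th summand. It meets $E_{j-1}$ and $E'_{j-1}$ trivially. Extend it to a complement $C_j$ of $E_{j-1}$ in $E_j$, and to a complement $C'_j$ of $E'_{j-1}$ in $E'_j$. Let $g$ map each $C_j$ isomorphically to $C'_j$ and be the identity on $N_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Let $K$ be the closure of $\beta=\s_{i_1}\cdots\s_{i_l}$. By Proposition~\ref{cable} and \eqref{williams}, the least deficit of a generalized $p$--cable is $pb_K-\kappa_p(\beta)$, and it is attained by some $K_{p,q}$.

Apply Lemma~\ref{LP} to the pairs $(E^0,E^t)$ in a $p$--chain. It shows that $\kappa_p(\beta)$ is the maximum of $u_1+\dots+u_n$ over the integer solutions $(r^0,\dots,r^l,u)$ of the following system:
\begin{itemize}
\item $r^0_{jk}=p\min(j,k)$, and each $r^t$ satisfies \eqref{array};
\item each pair $(r^{t-1},r^t)$ satisfies \eqref{step} with $i=i_t$;
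\item $0\le u_j\le r^l_{jj}-r^l_{j-1,j}$ and $u_j\le r^l_{jj}-r^l_{j,j-1}$.
\end{itemize}
These conditions are homogeneous and linear in $(p,r,u)$, with integer coefficients. For $p=1$ the real solutions form a non-empty bounded rational polytope. Let $\kappa_\infty$ be the maximum of $\sum u_j$ on it, and let $p_0$ be a common denominator of the coordinates of a vertex where the maximum is attained.

Then $\epsilon(p):=p\kappa_\infty-\kappa_p(\beta)$ is a non-negative element of $\frac1{p_0}\mathbb Z$, and it vanishes when $p_0$ divides $p$. Solutions can be added, so $\epsilon(p+p_0)\le\epsilon(p)$. Hence $\epsilon$ is eventually constant on each residue class modulo $p_0$. The least deficit is $(b_K-\kappa_\infty)p+\epsilon(p)$, and so $\theta_K=b_K-\kappa_\infty$.

Finally, the trefoil has rate $0$, and Theorem~\ref{growth} realizes every positive rational number.
\end{proof}

\subsection{Khovanov--Rozansky homology and the conjecture}

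Let $\delta_-$ and $\delta_+$ be the extreme degrees of reduced HOMFLYPT homology in the grading that corresponds to $v$. We use three facts, all stated in this form in \cite[Sections 1 and 3]{K2}. First, $\delta_-\le d_-\le d_+\le\delta_+$. Second, Theorem~\ref{MFW} holds with $\delta_\pm$ in place of $d_\pm$ \cite{DGR,Wu}. Third, Rasmussen's skein exact sequence \cite{Ra} gives
\begin{equation}\label{les}
\delta_+(K_\pm)\le\max\{\delta_+(K_\mp)\pm2,\ \delta_+(K_0)\pm1\}.
\end{equation}
The resulting lower bound $M^{\rm KR}=\frac12(\delta_+-\delta_-)+1$ for the braid index is sometimes strictly better than $M$ \cite{K2}.

\begin{theorem}\label{KR}
If $K$ is the closure of a braid word $\beta$, then $M(K)\le M^{\rm KR}(K)\le\kappa(\beta)$. Consequently Theorems \ref{BM-thm}, \ref{growth} and \ref{rational} and Corollary~\ref{five} remain true with $M^{\rm KR}$ in place of $M$.
\end{theorem}

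\begin{proof}[Proof of Theorem~\ref{KR}]
For a word on $n$ strands with exponent sum $c$ put $e(\beta)=\frac12(\delta_+-c+n+1)$. This number is the same for equivalent words. By \eqref{les}, both $e(\alpha\s_i^2\alpha')$ and $e(\alpha\s_i^{-1}\alpha')$ are at most $\max\{e(\alpha\alpha'),e(\alpha\s_i\alpha')\}$.

An increasing word $\gamma$ of length $s$ has the same closure as the trivial braid on $n-s$ strands. So $\delta_+\le n-s-1$ and $e(\gamma)\le n-s=\kappa(\gamma)$. By \eqref{union}, the induction in the proof of Theorem~\ref{thmA} now gives $e(\beta)\le\kappa(\beta)$ for every word. Since $\delta_-\ge c-n+1$, we get $M^{\rm KR}(K)\le\kappa(\beta)$.

Every upper bound on $M$ in this paper came from $\kappa$, and every lower bound on $M$ is one on $M^{\rm KR}$. This gives the last claim.
\end{proof}

\subsection{What remains of the conjecture}

Theorem~\ref{growth} shows that $\sup_K\theta_K/b_K\ge1/4$. We have not been able to determine this supremum. In particular, we do not know whether the cabled MFW bound always gives the braid index up to a constant factor.

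Our knots with $\theta_K\ge1$ are satellites, and we know no hyperbolic one. Theorem~\ref{rational} depends on positivity and takes the minimum over $q$. We leave open whether $D_{K_{p,q}}/p$ converges for every knot $K$ and every fixed $q$.

\end{document}
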